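\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\op}{{\mathrm{op}}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cocts}{\operatorname{Cocts}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\Pres}{\mathbf{Pr}}
\newcommand{\E}{\mathscr E}
\newcommand{\G}{\mathscr G}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\et}{\textup{\'et}}
\newcommand{\cn}{\mathrm{cn}}

\begin{document}
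\title[Smooth and invertible linear categories]{Smooth and invertible linear
categories over an arbitrary commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the cocomplete linear categories that are smooth, fully
dualisable or invertible for Kelly's tensor product, over any commutative
ring $R$. The smooth ones are the categories of modules over a commutative
separable $R$-algebra, twisted by a $\Gm$-gerbe. Such a category is fully
dualisable exactly when the algebra is finite \'etale, and the invertible
categories form the group $H^2_{\et}(\Spec R,\Gm)$. Stefanich had obtained
the first statement for fields and the other two for G-rings. We also remove
the G-ring hypothesis from his classification over connective ring spectra.
\end{abstract}
\keywords{Tensor product of categories, dualisable category, Brauer group, gerbe}
\maketitle

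\section{Introduction}

Cocomplete linear categories over a commutative ring $R$ have a tensor
product $\boxtimes$, due to Kelly \cite{Kelly}, whose unit is the category
$V=\Mod(R)$ of $R$-modules. The invertible categories for this product
generalise Azumaya algebras, and the fully dualisable ones are the values on
a point of extended two-dimensional field theories \cite{BDSV,Tillmann}.
The notions involved are the following.

\begin{df}[cf.\ \cite{Stefanich}]\label{df:1}
  Let $C$ be a cocomplete $R$-linear category that has a dual $C^\vee$ for
  $\boxtimes$, with coevaluation and evaluation
  \begin{equation*}
    \coev\colon V\longrightarrow C^\vee\boxtimes C,\qquad
    \ev\colon C^\vee\boxtimes C\longrightarrow V.
  \end{equation*}
  One calls $C$ \emph{smooth} if the right adjoint of $\coev$ is
  cocontinuous, \emph{fully dualisable} if the right adjoints of both
  functors are cocontinuous, and \emph{invertible} if both are equivalences.
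\end{df}

The modules over an algebra form a smooth category when the algebra is
separable, and an invertible one when it is Azumaya. Further invertible
categories arise by twisting $V$ by a $\Gm$-gerbe, and Sch\"appi
\cite{Schappi} asked whether the second \'etale cohomology group of $\Gm$
classifies invertible categories. The difficulty is that Definition
\ref{df:1} does not provide $C$ with a single nonzero finitely presentable
or projective object. Indeed, the conjecture of \cite{BCJ} that dualisable
categories are generated by finitely presentable projectives is false
\cite{Stefanich}.

The strongest results to date are due to Stefanich. He proves that, if $R$ is
a G-ring, every fully dualisable category consists of twisted modules over a
finite \'etale $R$-algebra, and the invertible ones are classified by
$H^2_{\et}(\Spec R,\Gm)$ \cite[Theorems 1.0.1 and 1.0.2]{Stefanich}. A
G-ring is a Noetherian ring with geometrically regular formal fibres. For
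other rings he reaches the same conclusions assuming that $C$ and $C^\vee$
are locally finitely presentable. Over a field he shows that smoothness alone
suffices. This leaves open the classification of invertible and of fully
dualisable categories over a general ring, and that of smooth categories even
over $\mathbb Z$. We settle all three problems.

Our approach has a parallel in L\'opez Franco's work on Deligne's tensor product
\cite{LF}. The tensor product of two small abelian categories, taken as
finitely cocomplete categories, need not be abelian. He showed that its
completion under filtered colimits always is, being an exact localisation of
a category of presheaves. One can therefore argue in the large abelian
category, and look at its finitely presentable objects only at the end. This
is well suited to a ring that may not even be coherent. We argue similarly in the
fourfold product $C^\vee\boxtimes C\boxtimes C^\vee\boxtimes C$. This
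category is abelian, so we may take simple quotients in it, and they lead us
to the residue fields of $R$ with no need for completion or Noetherian
approximation. Finitely presentable objects of $C$ are produced afterwards.

Two ideas are borrowed from the theory of algebras. The passage to
simple quotients follows the proof by Auslander and Goldman \cite{AG} that a
central separable algebra is invertible. The search for an idempotent after
an \'etale extension follows the theory of central separable algebras without
unit of Taylor \cite{Taylor}, which Raeburn and Taylor \cite{RT} related to
$H^2_{\et}(\Spec R,\Gm)$.

Until the last section, categories are $R$-linear in the ordinary sense and
functors are $R$-linear. Cocomplete categories are assumed to be locally
presentable, which is automatic for dualisable ones
\cite[\S2.1]{Stefanich}.

We now describe the contents. Section \ref{sec:background} recalls what we
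need about tensor products, descent and duals. In Section \ref{sec:abelian}
we show that a smooth category with centre $R$ is invertible, and in Section
\ref{sec:generators} that an invertible category is \'etale locally
equivalent to $V$. Section \ref{sec:classification} combines the two. Write
$\Mod(S,\G)$ for the category of $S$-modules twisted by a gerbe $\G$, and
recall that a commutative $R$-algebra $S$ is \emph{separable} if it is
projective over $S\otimes_RS$.

\begin{thm}\label{thm:main}
  For any commutative ring $R$ and cocomplete $R$-linear category $C$ the
  following are equivalent.
  \begin{enumerate}
  \item $C$ is smooth.
  \item $C\simeq\Mod(S,\G)$ for a commutative separable $R$-algebra $S$ and
    an \'etale $\Gm$-gerbe $\G$ on $\Spec S$.
  \end{enumerate}
  In this case $S$ is the centre of $C$, and $C$ is locally finitely
  presentable. Furthermore, $C$ is fully dualisable if and only if $S$ is
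  finite \'etale over $R$, and invertible if and only if $S=R$.
\end{thm}

\begin{cor}\label{cor:pic}
  For any commutative ring $R$, the group of equivalence classes of
  invertible cocomplete $R$-linear categories is $H^2_{\et}(\Spec R,\Gm)$.
\end{cor}

Section \ref{sec:spectra} deals with additive $\infty$-categories. The
following is \cite[Theorem 1.0.5]{Stefanich} without the hypothesis that
$\pi_0R$ is a G-ring.

\begin{thm}\label{thm:spectral}
  Let $R$ be a connective $E_\infty$-ring. Every fully dualisable cocomplete
  $\infty$-category linear over connective $R$-modules consists of the
  connective modules over a finite \'etale $R$-algebra, twisted by a
  $\mathrm{GL}_1$-gerbe.
\end{thm}

These results should not be confused with their counterparts for stable
$\infty$-categories, where smoothness is a much weaker condition. There,
invertible categories over truncated connective rings are compactly generated
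\cite[Theorem 1.0.7]{Stefanich}, but the conjecture in \cite{Ramzi} that all
smooth categories are compactly generated has been disproved by Frolov
\cite{Frolov}.

\section{Background}\label{sec:background}

Nothing in this section is new. We include some short proofs so as to have
the statements in the form in which they will be used.

\subsection{Tensor products of locally presentable categories}

Let $\Pres_R$ be the 2-category of locally presentable $R$-linear categories,
cocontinuous functors and natural transformations. It is symmetric monoidal
closed \cite[\S6.5]{Kelly}, \cite{BCJ}. The internal hom is the category
$\Cocts[C,D]$ of cocontinuous functors, in which colimits are pointwise. The
product $C\boxtimes D$ receives the universal functor
$(x,y)\mapsto x\boxtimes y$ that is cocontinuous in each variable, and each
of its objects is a quotient of a sum of objects $x\boxtimes y$. It can be
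described as the category of continuous functors $C^\op\to D$. Hence, if $L$
is a \emph{reflection}, that is, a functor with a fully faithful right
adjoint, so is $C\boxtimes L$.

For small finitely cocomplete categories $A,B$ one has
\begin{equation}\label{eq:ind}
  \Ind A\boxtimes\Ind B\simeq\Ind(A\boxtimes B),
\end{equation}
where the product on the right is that of finitely cocomplete categories
\cite[\S2.4]{LF}. The next theorem is proved in \cite[\S3]{LF} for the
categories \eqref{eq:ind}, and in \cite{LRS} in general.

\begin{thm}[\cite{LF,LRS}]\label{thm:abelian}
  If $C,D\in\Pres_R$ are Grothendieck abelian categories, so is
  $C\boxtimes D$.
\end{thm}

An object $p\in C$ is \emph{small projective} if $C(p,-)$ is cocontinuous.
This does not depend on the ground ring. Small projectives are preserved by
functors with a cocontinuous right adjoint, and those of $V$ are the finitely
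generated projective modules. In a Grothendieck category a small projective
is finitely generated, so by Zorn's lemma each of its nonzero quotients has a
simple quotient. A Grothendieck category with a small projective generator
$p$ is equivalent to the category of right $\End(p)$-modules.

\subsection{Extension of scalars}

For a commutative $R$-algebra $S$, the category $C_S=C\boxtimes\Mod(S)$
consists of the $S$-module objects of $C$. We write $c_S=S\otimes c$ for
$c\in C$. The assignment $C\mapsto C_S$ is a symmetric monoidal pseudofunctor
$\Pres_R\to\Pres_S$. We need the following elementary part of flat descent
for abelian categories \cite[Appendix D]{SAG}.

\begin{lemma}\label{l:descent}
  Let $F\colon C\to D$ be a cocontinuous functor between Grothendieck
  categories and $S$ a faithfully flat $R$-algebra. If $F_S$ is an
  equivalence, so is $F$.
\end{lemma}
\begin{proof}
  The functor $C\to C_S$ is exact, because $S$ is a filtered colimit of
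  finitely generated free modules. As $S/R$ is flat, $0\to R\to S\to S/R\to0$
  is a filtered colimit of split exact sequences, so each $c\to S\otimes c$
  is a monomorphism. Thus $C\to C_S$ is an exact and faithful left adjoint,
  hence comonadic. The same holds for $D$. Since $F$ commutes with extension
  and restriction of scalars, $F_S$ identifies the two comonads, and $F$ is
  the induced functor on coalgebras.
\end{proof}

\subsection{Dualisable categories}

Put $C^\vee=\Cocts[C,V]$. The category $C$ is dualisable if and only if the
functor $C^\vee\boxtimes D\to\Cocts[C,D]$ sending $\phi\boxtimes x$ to
$\phi(-)\otimes x$ is an equivalence for all $D$. This condition holds for
presheaf categories and is inherited by retracts in $\Pres_R$. When it holds
we identify $C^\vee\boxtimes C$ with $\E(C)=\Cocts[C,C]$, and then
\begin{equation*}
  \coev(R)=1_C,\qquad \ev(\phi\boxtimes x)=\phi(x).
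\end{equation*}
So $C$ is smooth if and only if $1_C$ is small projective in $\E(C)$. If $C$
has an inverse for $\boxtimes$, then $\ev$ and $\coev$ are equivalences, by
uniqueness of duals.

Given $C\in\Pres_R$, choose a small dense full subcategory $G$. Let $P$ be
the category of additive presheaves on $G$, which is the same as that of
$R$-linear presheaves. We denote by $Y\colon G\to P$ the Yoneda embedding and
by $L\colon P\to C$ the reflection.

\begin{lemma}[cf.\ \cite{Ramzi,Stefanich}]\label{l:dual}
  The category $C$ is dualisable if and only if $L$ has a left adjoint.
  Consequently, dualisability does not depend on the ground ring, and
  dualisable categories are Grothendieck abelian.
\end{lemma}
\begin{proof}
  A left adjoint of a reflection is fully faithful, and it is automatically
  linear. It therefore exhibits $C$ as a retract of $P$.

  Conversely, let $C$ be dualisable. The reflection $C^\vee\boxtimes L$ is
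  essentially surjective, so there are a cocontinuous $U\colon C\to P$ and an
  isomorphism $\theta\colon LU\to1_C$. The transposes $Ug\to Yg$ of the
  morphisms $\theta_g$, for $g\in G$, extend to a natural transformation
  $\varepsilon\colon UL\to1_P$ with $L\varepsilon=\theta L$. The maps
  \begin{equation*}
    C(c,LX)\longrightarrow P(Uc,X)\longrightarrow C(c,LX)
  \end{equation*}
  given by $h\mapsto\varepsilon_X\circ Uh$ and
  $h'\mapsto Lh'\circ\theta_c^{-1}$ compose to the identity. So $C(c,L-)$ is
  a retract of a representable functor, hence representable. This gives the
  left adjoint. In particular $L$ is exact, and $C$ is a Grothendieck
  category.
\end{proof}

For a small projective $p\in C$ we write $T_p=C(p,-)\otimes p\in\E(C)$.

\begin{lemma}\label{l:end}
  If $C$ is dualisable and $p\in C$ is small projective, then $T_p$ is small
  projective in $\E(C)$. If $C$ is invertible, $\End(p)$ is a finitely
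  generated projective $R$-module.
\end{lemma}
\begin{proof}
  By Yoneda's lemma $\Hom(T_p,F)\cong C(p,Fp)$, which is cocontinuous in $F$.
  The second claim follows because $\End(p)=\ev(T_p)$.
\end{proof}

\section{Abelian categories of cocontinuous endofunctors}\label{sec:abelian}

The \emph{centre} of $C$ is the commutative $R$-algebra $\End(1_C)$, and $C$
is \emph{central} if this algebra is $R$. Invertible categories are smooth
and central. In this section we prove the converse.

\begin{lemma}\label{l:stable}
  Smooth central categories are closed under duals, tensor products and
  extension of scalars.
\end{lemma}
\begin{proof}
  A dualisable category is smooth and central exactly when its coevaluation
  has a right adjoint in $\Pres_R$ with invertible unit. Such adjunctions are
  preserved by $\boxtimes$ and by extension of scalars. Up to the symmetry,
  the coevaluations of $C^\vee$ and $C\boxtimes D$ are $\coev_C$ and
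  $\coev_C\boxtimes\coev_D$.
\end{proof}

\begin{lemma}\label{l:beta}
  If $C$ is smooth, there are $\phi\in C^\vee$, $x\in C$ and a split
  epimorphism $\beta\colon\phi\boxtimes x\to1_C$.
\end{lemma}
\begin{proof}
  The identity is a quotient of a sum of objects $\phi_i\boxtimes x_i$. Being
  small projective, it is a retract of a finite subsum, and therefore of
  $(\bigoplus\phi_i)\boxtimes(\bigoplus x_i)$.
\end{proof}

The case of a field is due to Stefanich. Here is a direct proof.

\begin{lemma}[\cite{Stefanich}]\label{l:field}
  A smooth central category $C$ over a field $k$ is invertible. If $k$ is
  algebraically closed, $C\simeq\Mod(k)$.
\end{lemma}
\begin{proof}
  Take $\beta$ as in Lemma \ref{l:beta}, with section $\alpha$. Given
  $h\colon c\to d$, choose a linear map $w$ with $\phi(h)w\phi(h)=\phi(h)$
  and put $h'=\beta_c(w\otimes x)\alpha_d$. Naturality of $\alpha$ and
  $\beta$ gives $hh'h=h$. So all monomorphisms and epimorphisms of $C$ split.

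  Let $U$ be the left adjoint of $L$ from Lemma \ref{l:dual}, and let
  $c\neq0$. Since $Uc$ is a quotient of a sum of representables and
  $LUc\cong c$, some morphism $Yg\to Uc$ is sent by $L$ to a nonzero
  $h\colon g\to c$. Composition with $h$ factors as
  \begin{equation*}
    C(c,-)\longrightarrow P(Yg,U-)\longrightarrow C(g,-),
  \end{equation*}
  and the middle functor is cocontinuous. The identity of the image $p$ of
  $h$ factors through $h$. Hence $C(p,-)$ is a retract of a cocontinuous
  functor, and $p$ is a nonzero small projective. Replacing $p$ by a simple
  quotient, which is a summand, we may suppose that $p$ is simple.

  Each object $d$ decomposes as $d'\oplus d''$, where $d'$ is the sum of the
  subobjects isomorphic to $p$ and $d''$ has no such subobject. Because
  epimorphisms split, there are no nonzero morphisms in either direction
  between objects of these two kinds. The projections onto $d'$ thus form a
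  nonzero idempotent in the centre $k$. It follows that $p$ is a generator,
  so $C$ is the category of modules over a division algebra $\mathsf D$ with
  centre $k$.

  Now $\E(C)$ is the category of modules over the ring
  $\mathsf D\otimes_k\mathsf D^\op$, which is simple. The nonzero projective
  $1_C$ is then a generator, so $\coev$ is an equivalence. By Lemma
  \ref{l:end} the algebra $\mathsf D$ is finite dimensional, which proves the
  last claim.
\end{proof}

\begin{prop}\label{prop:central}
  Over any commutative ring, a smooth central category $C$ is invertible.
\end{prop}
\begin{proof}
  Write $E=\E(C)$ and $p=1_C\in E$. The object $p$ is small projective with
  endomorphism ring $R$, so it suffices to show that it generates $E$. By
  Lemma \ref{l:stable}, $E$ is itself smooth and central. We work in the
  category $\E(E)\simeq E^\vee\boxtimes E$, which is Grothendieck abelian by
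  Lemma \ref{l:dual} and Theorem \ref{thm:abelian}. Let $Q$ be the cokernel
  of the counit $T_p\to1_E$. We have $Q(p)=0$, and we must prove that $Q=0$.

  Suppose not. As $1_E$ is small projective, $Q$ has a simple quotient $M$.
  Cokernels are pointwise, so $M(p)=0$. The epimorphism $1_E\to M$ induces a
  surjection $R=\End(1_E)\to\Hom(1_E,M)$, which factors as
  \begin{equation*}
    R\longrightarrow\End(M)\hookrightarrow\Hom(1_E,M).
  \end{equation*}
  Hence $R$ maps onto the division ring $\End(M)$, which is therefore a
  residue field $k=R/\mathfrak m$. Since $\mathfrak m$ annihilates the
  cocontinuous functor $M$, we have $M(F)\cong M(k\otimes F)$ for all
  $F\in E$.

  The object $k\otimes F$ belongs to $E_k\simeq\E(C_k)$. By Lemmas
  \ref{l:stable} and \ref{l:field}, this category is generated by
  $k\otimes p$. So $k\otimes F$ is a quotient in $E$ of a sum of copies of
  $p$, and $M(k\otimes F)=0$. Thus $M=0$, contradicting its simplicity.
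\end{proof}

\section{On the existence of projective generators}\label{sec:generators}

Throughout this section $C$ is invertible, and
$\beta\colon\phi\boxtimes x\to1_C$ is as in Lemma \ref{l:beta}. We shall
split a small projective off $x$, after an \'etale extension of $R$.

An element $a\in\phi(c)$ determines a morphism
$\hat a=\beta_c\circ(a\otimes x)\colon x\to c$. For $h\colon c\to d$,
naturality of $\beta$ gives
\begin{equation}\label{eq:hat}
  \widehat{\phi(h)a}=h\circ\hat a.
\end{equation}
Put $\mathsf A=\phi(x)$. The endomorphisms $\hat a$ with $a\in\mathsf A$ play
the role of operators of finite rank on $x$, as the next two lemmas show.

\begin{lemma}\label{l:idempotent}
  If $a\in\mathsf A$ and $\hat a$ is idempotent, its image $y$ is small
  projective.
\end{lemma}
\begin{proof}
  Write $\hat a=ir$ with $ri=1_y$. Consider the natural maps
  $C(y,c)\to\phi(c)\to C(y,c)$ given by $h\mapsto\phi(hr)a$ and
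  $b\mapsto\hat b\,i$. By \eqref{eq:hat} their composite sends $h$ to
  $hr\hat ai=h$. So $C(y,-)$ is a retract of $\phi$.
\end{proof}

\begin{lemma}\label{l:integral}
  For every $s\in\mathsf A$, the endomorphism $f=\hat s$ is annihilated by a
  monic polynomial with coefficients in $R$.
\end{lemma}
\begin{proof}
  Let $N=\phi\boxtimes x$, so that $\ev(N)=\mathsf A$. Define a cocontinuous
  functor $\Psi\colon\E(C)\to V$ by $\Psi(F)=\phi(Fx)$. We have
  \begin{equation*}
    NFN(c)=\phi\bigl(F(\phi(c)\otimes x)\bigr)\otimes x
    \cong\phi(c)\otimes\Psi(F)\otimes x,
  \end{equation*}
  that is, $NFN\cong\Psi(F)\otimes N$, naturally in $F$. Applying $\ev$ to
  $\beta F\beta\colon NFN\to F$ we obtain a natural transformation
  \begin{equation*}
    \mu_F\colon\Psi(F)\otimes\mathsf A\longrightarrow\ev(F).
  \end{equation*}
  As $\Psi(N)\cong\mathsf A\otimes\mathsf A$, we may define an endomorphism
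  $\tau$ of $\mathsf A$ by $\tau(a)=\mu_N(s\otimes s\otimes a)$. We compute
  it in two ways.

  The component of $\beta N\beta$ at $c$ is
  \begin{equation*}
    \phi(\beta_c)\otimes\beta_x\colon
    (\phi(c)\otimes\mathsf A)\otimes(\mathsf A\otimes x)
    \longrightarrow\phi(c)\otimes x,
  \end{equation*}
  and $\phi(\beta_c)$ sends $a\otimes b$ to $\phi(\hat a)b$. Inserting
  $s\otimes s$ in the middle gives the endomorphism $\rho\boxtimes f$ of $N$,
  where $\rho_c(a)=\phi(\hat a)s$. Therefore $\tau(a)=\phi(f\hat a)s$, and
  \eqref{eq:hat} yields
  \begin{equation}\label{eq:sandwich}
    \widehat{\tau(a)}=f\hat af.
  \end{equation}

  On the other hand, $\ev$ is an equivalence. So $\Psi\cong W\otimes\ev$ for
  some $R$-module $W$, and $\mu$ is induced by a linear map
  $\lambda\colon W\otimes\mathsf A\to R$. The element $s\otimes s$ of
  $\Psi(N)\cong W\otimes\mathsf A$ is a finite sum
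  $\sum_{i=1}^nw_i\otimes a_i$, whence
  \begin{equation*}
    \tau(a)=\sum_{i=1}^n\lambda(w_i\otimes a)\,a_i.
  \end{equation*}
  Thus $\tau=\tau''\tau'$ for linear maps $\tau'\colon\mathsf A\to R^n$ and
  $\tau''\colon R^n\to\mathsf A$. If $\chi$ is the characteristic polynomial
  of the matrix $\tau'\tau''$, then
  $\tau\chi(\tau)=\tau''\chi(\tau'\tau'')\tau'=0$. Evaluating at $s$ and
  using \eqref{eq:sandwich} we get $f^3\chi(f^2)=0$.
\end{proof}

\begin{thm}\label{thm:local}
  For any invertible category $C$ over a commutative ring $R$ there is a
  faithfully flat \'etale $R$-algebra $R'$ with $C_{R'}\simeq\Mod(R')$.
\end{thm}
\begin{proof}
  By quasi-compactness it is enough to trivialise $C$ on an \'etale
  neighbourhood of each prime $\mathfrak q$. Let $k$ be the residue field at
  $\mathfrak q$ and $K$ an algebraic closure of $k$. By Lemma \ref{l:field}
  we may identify $C_K$ with $\Mod(K)$. In particular
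  $K\otimes\ev(1_C)\cong K$. The map $\ev(\beta)\colon\mathsf A\to\ev(1_C)$
  is surjective, so some $s\in\mathsf A$ has nonzero image in
  $K\otimes\ev(1_C)$. Put $f=\hat s$.

  We claim that $f_K$ is not nilpotent. The object $x_K$ is a vector space
  $X$, the functor $\phi_K$ is $X'\otimes-$ for a vector space $X'$, and
  $\beta_K$ is given by a pairing $b\colon X'\otimes X\to K$. If
  $s_K=\sum\xi_i'\otimes\xi_i$, then $f_K(\xi)=\sum b(\xi_i'\otimes\xi)\xi_i$.
  This operator has finite rank and its trace is $b(s_K)$, which is nonzero
  by the choice of $s$. The claim follows.

  By Lemma \ref{l:integral} there is a monic $H\in R[t]$ with $H(f)=0$. Over
  $k$ write $H=t^m\bar H_1$ with $\bar H_1(0)\neq0$. Coprime factorisations
  of a monic polynomial lift to an \'etale neighbourhood with the same
  residue field \cite[Tag 00UH]{Stacks}. After extending scalars to such a
  neighbourhood, we may therefore assume that
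  \begin{equation*}
    H=H_0H_1,\qquad uH_0+vH_1=1,\qquad H_1(0)\in R^\times,
  \end{equation*}
  for polynomials $H_0,H_1,u,v\in R[t]$, with $H_0$ equal to $t^m$ over $k$.

  The endomorphism $e=u(f)H_0(f)$ is idempotent and $H_1(f)e=0$. Since
  $H_1(0)$ is a unit, $e=hf$ for some $h\in R[f]$. By \eqref{eq:hat} and
  Lemma \ref{l:idempotent}, the image $y$ of $e$ is small projective.
  Moreover $y_K\neq0$. Otherwise $H_1(f_K)$ would be invertible, and
  $f_K^m=H_0(f_K)$ would vanish.

  By Lemma \ref{l:end}, $\mathsf B=\End(y)=\ev(T_y)$ is a finitely generated
  projective $R$-module, and $K\otimes\mathsf B\cong\End(y_K)\neq0$.
  Shrinking the neighbourhood, we may assume that $\mathsf B$ has positive
  rank everywhere, so that it generates $V$. Then $T_y$ generates $\E(C)$,
  because $\ev$ is an equivalence. In particular $1_C$ is a quotient of a sum
  of copies of $T_y$, which shows that $y$ generates $C$.

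  Thus $C$ is the category of $\mathsf B$-modules. As $C$ is smooth and
  central, $\mathsf B$ is separable and central, that is, an Azumaya algebra.
  Such an algebra is \'etale locally a matrix algebra
  \cite[Th\'eor\`eme 5.1]{Grothendieck}.
\end{proof}

\section{The classification}\label{sec:classification}

\subsection{Invertible categories}

Let $\G$ be a $\Gm$-gerbe on $\Spec R$ for the fpqc topology. This includes
the \'etale gerbes, which are those having sections \'etale locally and are
classified by $H^2_{\et}(\Spec R,\Gm)$ \cite{Giraud}. The category
$\Mod(R,\G)$ consists of the quasi-coherent sheaves on $\G$ on which the
inertia group $\Gm$ acts with weight one. Its formation commutes with
extension of scalars, and a section of $\G$ over $S$ gives an equivalence
$\Mod(R,\G)_S\simeq\Mod(S)$. When $S$ is faithfully flat, descent describes
$\Mod(R,\G)$ as the comodules over a flat $S$-coalgebroid, so it is a
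Grothendieck category. The next lemma is well known for \'etale gerbes
\cite{Stefanich}.

\begin{lemma}\label{l:twisted}
  The category $C=\Mod(R,\G)$ is invertible.
\end{lemma}
\begin{proof}
  Let $C'$ be the category of sheaves of weight $-1$. Sheaves of weight zero
  are $R$-modules, so the tensor product of sheaves induces a cocontinuous
  functor $C'\boxtimes C\to V$. It becomes an equivalence over any algebra
  over which $\G$ has a section. Its domain is a Grothendieck category by
  Theorem \ref{thm:abelian}, so Lemma \ref{l:descent} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pic}]
  For an invertible $C$ and an $R$-algebra $S$, let $\G_C(S)$ be the groupoid
  of $S$-linear equivalences $\omega\colon C_S\to\Mod(S)$. By flat descent
  for modules and Lemma \ref{l:descent}, $\G_C$ is an fpqc stack. Any two
  sections differ by an invertible module, and the automorphism group of a
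  section is $S^\times$. By Theorem \ref{thm:local} sections exist \'etale
  locally. So $\G_C$ is an \'etale $\Gm$-gerbe. Tensoring equivalences gives
  a morphism $\G_C\times\G_D\to\G_{C\boxtimes D}$ over the multiplication of
  $\Gm$, so $C\mapsto[\G_C]$ is a homomorphism.

  Each $c\in C$ defines a sheaf $\omega\mapsto\omega(c_S)$ of weight one on
  $\G_C$. The resulting cocontinuous functor
  \begin{equation}\label{eq:compare}
    C\longrightarrow\Mod(R,\G_C)
  \end{equation}
  is an equivalence over any algebra that trivialises $C$, hence an
  equivalence by Lemma \ref{l:descent}. This proves injectivity. Finally, for
  any gerbe $\G$ the category $C=\Mod(R,\G)$ is invertible by Lemma
  \ref{l:twisted}. Pulling back along sections defines a morphism of
  $\Gm$-gerbes $\G\to\G_C$, which is necessarily an equivalence. This proves
  surjectivity.
\end{proof}

\begin{rmk}
  In the last step $\G$ may be any fpqc gerbe. So the proof also shows that
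  every $\Gm$-gerbe for the fpqc topology on a scheme has sections \'etale
  locally.
\end{rmk}

We can now return to small categories and to Deligne's tensor product.

\begin{cor}\label{cor:lfp}
  Every invertible category $C$ is locally finitely presentable, and
  $C\mapsto C_f$, the passage to finitely presentable objects, identifies
  invertible cocomplete categories with invertible finitely cocomplete ones.
  If $R$ is coherent, the latter are exactly the small abelian categories
  that are invertible for Deligne's tensor product.
\end{cor}
\begin{proof}
  The class of $\G_C$ comes from a gerbe $\G_0$ over a finitely generated
  subring $R_0\subset R$ \cite[VII, \S5]{SGA4}. The category
  $C_0=\Mod(R_0,\G_0)$ is generated by coherent sheaves
  \cite[Proposition 15.4]{LMB}, so it is locally finitely presentable. By
  Corollary \ref{cor:pic} we have $C\simeq(C_0)_R$, and extension of scalars
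  preserves this property. The second claim now follows from \eqref{eq:ind}.

  Let $R$ be coherent and take $R'$ as in Theorem \ref{thm:local}. Zariski
  locally $R'$ is a localisation of a finite free $R$-algebra, so it is
  coherent. By descent, an object $c$ is finitely presentable if and only if
  $c_{R'}$ is. Hence $C_f$ is closed under kernels, and is abelian. It
  remains to apply \cite[\S4]{LF}: Deligne's product of two abelian
  categories $A,B$ exists exactly when $A\boxtimes B$ is abelian, and the two
  products then agree.
\end{proof}

\subsection{Smooth categories}

Here several ground rings appear at once, and we indicate them by subscripts.
If $C$ is linear over an $R$-algebra $S$, then $\E_S(C)$ is a full
subcategory of $\E_R(C)$ closed under colimits. The dual $C^\vee$ is the same
over $R$ and over $S$, since both are the category of cocontinuous additive
functors from $C$ to abelian groups.

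\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $C$ be smooth over $R$, with centre $S$. Then $C$ is $S$-linear, and it
  is dualisable over $S$ by Lemma \ref{l:dual}. The identity remains small
  projective in $\E_S(C)$, so $C$ is smooth and central over $S$. By
  Proposition \ref{prop:central} it is invertible over $S$. It is therefore
  of the form $\Mod(S,\G)$ by \eqref{eq:compare}, and locally finitely
  presentable by Corollary \ref{cor:lfp}.

  To see that $S$ is separable, put $S^e=S\otimes_RS$. The category
  $\E_R(C)\simeq C^\vee\boxtimes_RC$ is the tensor product over $S^e$ of the
  extensions of scalars of $C^\vee$ and $C$ along the two inclusions
  $S\to S^e$. So it is invertible over $S^e$. Its small projective object
  $1_C$ has endomorphism algebra $S$, on which $S^e$ acts by multiplication.
  Lemma \ref{l:end}, applied over $S^e$, shows that $S$ is a projective
  $S^e$-module.

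  Conversely, let $S$ be separable and $C=\Mod(S,\G)$. By Lemma
  \ref{l:twisted}, $C$ is invertible over $S$. Hence it has centre $S$, and
  it is dualisable over $R$ by Lemma \ref{l:dual}. The kernel of $S^e\to S$
  is generated by an idempotent, and $\E_S(C)$ consists of the objects of
  $\E_R(C)$ annihilated by this kernel. So $\E_S(C)\simeq\Mod(S)$ is a direct
  factor of $\E_R(C)$. The identity is small projective in this factor, and
  therefore $C$ is smooth over $R$.

  For such a $C$, the evaluation over $R$ is the composite
  \begin{equation*}
    \E_R(C)\longrightarrow\E_S(C)\xrightarrow{\ \ev_S\ }\Mod(S)
    \longrightarrow\Mod(R)
  \end{equation*}
  of the projection, an equivalence and restriction of scalars, as one checks
  on the objects $\phi\boxtimes x$. If $S$ is finitely generated projective
  over $R$, all three functors have cocontinuous right adjoints, so $C$ is
  fully dualisable. If $C$ is fully dualisable, the invertible $S$-module
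  $\ev_S(1_C)$ is finitely generated projective over $R$. So is $S$, being a
  summand of a finite sum of copies of that module. A commutative separable
  algebra is finitely generated projective as a module exactly when it is
  finite \'etale. Lastly, $C$ is invertible if $S=R$, and the converse holds
  because invertible categories are central.
\end{proof}

\begin{ex}
  Let $R$ be any strictly henselian local ring, for instance the ring of
  integers of $\mathbb C_p$, which is not Noetherian. Finite \'etale
  $R$-algebras are split and \'etale gerbes on them are trivial. So the fully
  dualisable $R$-linear categories are just the finite powers of $\Mod(R)$.
\end{ex}

\section{Connective ring spectra}\label{sec:spectra}

Now $R$ is a connective $E_\infty$-ring, $V=\Mod^{\cn}(R)$ is the
$\infty$-category of connective $R$-modules, and categories are presentable
$V$-modules. Definition \ref{df:1} applies unchanged. An object $q$ is small
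projective if the $V$-valued functor $\Hom(q,-)$ is cocontinuous.

The discrete objects of $C$ form an ordinary category
$C^\heartsuit\simeq C\boxtimes_V\Mod(\pi_0R)$, with reflection
$\pi_0\colon C\to C^\heartsuit$. The assignment $C\mapsto C^\heartsuit$ is a
symmetric monoidal 2-functor, and $\pi_0F\simeq F^\heartsuit\pi_0$ for every
cocontinuous $F$ \cite[\S2.1]{Stefanich}.

We use the $\infty$-categorical form of Lemma \ref{l:dual}, proved in
\cite[\S1]{Ramzi}; see also \cite[\S2]{LLS}. It states that a dualisable $C$
has a fully faithful functor $U\colon C\to P$, into a category of
$V$-enriched presheaves, with a cocontinuous right adjoint $L$.

\begin{lemma}\label{l:lift}
  Let $C$ be dualisable.
  \begin{enumerate}
  \item Every small projective $p$ of $C^\heartsuit$ is $\pi_0q$ for a small
    projective $q$ of $C$.
  \item If $q$ is small projective and $\pi_0q$ generates $C^\heartsuit$,
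    then $\Hom(q,c)\neq0$ for all $c\neq0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) The functor $U^\heartsuit$ is fully faithful with cocontinuous right
  adjoint $L^\heartsuit$. So $U^\heartsuit p$ is small projective, and hence
  a retract of a finite sum of representables in $P^\heartsuit$. Lift the
  corresponding idempotent to an endomorphism of the same sum in $P$. Its
  mapping telescope $q$ is a retract of that sum, with
  $\pi_0q\cong U^\heartsuit p$. The counit $ULq\to q$ is an isomorphism on
  $\pi_0$, so it has a section, $q$ being projective. The image of $U$ is
  closed under retracts, so $q$ lies in $C$. It is small projective there
  because $U$ is fully faithful and cocontinuous.

  (2) Write $Uc=\Sigma^mX$ with $X\in P$ and $\pi_0X\neq0$. Suspension in $P$
  is conservative and commutes with $UL$, so $X\simeq Ud$ for some $d\in C$.
  Then $\pi_m\Hom(q,c)\cong C^\heartsuit(\pi_0q,\pi_0d)\neq0$.
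\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
  Let $C$ be fully dualisable. Then $C^\heartsuit$ is fully dualisable over
  $\pi_0R$. Every \'etale $\pi_0R$-algebra lifts uniquely to an \'etale
  $R$-algebra \cite[Theorem 7.5.0.6]{HA}. By Theorem \ref{thm:main} we may
  thus assume, working \'etale locally, that
  $C^\heartsuit\simeq\Mod(\pi_0R)^n$. Lift its $n$ standard generators to
  small projectives $q_1,\dots,q_n$ of $C$ by Lemma \ref{l:lift}.

  As in Lemma \ref{l:end}, the object $\Hom(q_i,-)\boxtimes q_j$ is small
  projective, since it corepresents $F\mapsto\Hom(q_j,Fq_i)$. Its evaluation
  $\Hom(q_i,q_j)$ is therefore a finitely generated projective $R$-module.
  The group $\pi_0$ of this module is zero for $i\neq j$, and free on the
  identity for $i=j$. Hence $\Hom(q_i,q_j)=0$ for $i\neq j$ and
  $\End(q_i)\simeq R$. The functor $V^n\to C$ defined by the $q_i$ is thus
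  fully faithful, with a cocontinuous right adjoint. That adjoint annihilates
  the cofibres of the counit, which vanish by Lemma \ref{l:lift}. A morphism
  of $P$ with zero cofibre is invertible, so $C\simeq V^n$.

  It remains to descend. As $C\boxtimes-$ preserves limits, $R'\mapsto C_{R'}$
  is an \'etale sheaf, and we have shown that it is locally equivalent to
  $V^n$, with $n$ locally constant. A linear autoequivalence of $V^n$ acts on
  the algebra $\pi_0\End(1)=(\pi_0R)^n$, locally by a permutation. One that
  acts trivially is given on each factor by an invertible object of $V$, that
  is, by a locally free module of rank one. So the sheaf of autoequivalences
  is $\Sigma_n\ltimes(B\mathrm{GL}_1)^n$. This is also the sheaf of
  automorphisms of the pair formed by the algebra $R^n$ and the trivial gerbe
  on it. Therefore every twisted form of $V^n$, and in particular $C$, comes
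  from a finite \'etale $R$-algebra with a $\mathrm{GL}_1$-gerbe.
\end{proof}

\begin{thebibliography}{99}

\bibitem{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier.
\emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 2.
Lecture Notes in Math.\ 270, Springer, 1972.

\bibitem{AG} M.~Auslander and O.~Goldman. The Brauer group of a commutative
ring. \emph{Trans.\ Amer.\ Math.\ Soc.}, 97:367--409, 1960.

\bibitem{BDSV} B.~Bartlett, C.~Douglas, C.~Schommer-Pries and J.~Vicary.
Modular categories as representations of the 3-dimensional bordism
2-category. arXiv:1509.06811.

\bibitem{BCJ} M.~Brandenburg, A.~Chirvasitu and T.~Johnson-Freyd. Reflexivity
and dualizability in categorified linear algebra. \emph{Theory Appl.\
Categ.}, 30:808--835, 2015.

\bibitem{Frolov} A.~Frolov. A smooth non-compactly generated category.
arXiv:2610.14874.

\bibitem{Giraud} J.~Giraud. \emph{Cohomologie non ab\'elienne}. Springer,
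1971.

\bibitem{Grothendieck} A.~Grothendieck. Le groupe de Brauer I. In \emph{Dix
expos\'es sur la cohomologie des sch\'emas}. North-Holland, 1968.

\bibitem{Kelly} G.~M.~Kelly. \emph{Basic concepts of enriched category
theory}. Cambridge University Press, 1982.

\bibitem{LMB} G.~Laumon and L.~Moret-Bailly. \emph{Champs alg\'ebriques}.
Springer, 2000.

\bibitem{LLS} I.~Levy, J.~Liang and V.~Sosnilo. Dualizable additive
categories. arXiv:2608.04898.

\bibitem{LF} I.~L\'opez Franco. Tensor products of finitely cocomplete and
abelian categories. \emph{J.~Algebra}, 396:207--219, 2013.

\bibitem{LRS} W.~Lowen, J.~Ramos Gonz\'alez and B.~Shoikhet. On the tensor
product of linear sites and Grothendieck categories. \emph{Int.\ Math.\
Res.\ Not.}, 2018. arXiv:1607.03608.

\bibitem{HA} J.~Lurie. \emph{Higher algebra}. 2017.

\bibitem{SAG} J.~Lurie. \emph{Spectral algebraic geometry}. 2018.

\bibitem{RT} I.~Raeburn and J.~L.~Taylor. The bigger Brauer group and \'etale
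cohomology. \emph{Pacific J.\ Math.}, 119:445--463, 1985.

\bibitem{Ramzi} M.~Ramzi. Dualizable presentable $\infty$-categories.
arXiv:2410.21537.

\bibitem{Schappi} D.~Sch\"appi. Invertible categories and \'etale cohomology.
Abstract of a talk, ANTIPODE meeting.

\bibitem{Stacks} The Stacks Project Authors. \emph{The Stacks project}.

\bibitem{Stefanich} G.~Stefanich. Classification of fully dualizable linear
categories. arXiv:2307.16337.

\bibitem{Taylor} J.~L.~Taylor. A bigger Brauer group. \emph{Pacific J.\
Math.}, 103:163--203, 1982.

\bibitem{Tillmann} U.~Tillmann. $\mathcal S$-structures for $k$-linear
categories and the definition of a modular functor. \emph{J.\ London Math.\
Soc.}, 58:208--228, 1998.

\end{thebibliography}
\end{document}
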